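\documentclass[reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hmargin=3cm, vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title[Nonconvex level sets in the Brezis--Nirenberg problem]{Nonconvex level sets of least energy solutions for the Brezis--Nirenberg problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that least energy solutions of $-\Delta u=\lambda u+u^p$ in a smooth uniformly convex domain need not have convex superlevel sets. This happens in every dimension $n\ge3$ and for every $1<p\le\frac{n+2}{n-2}$, the critical exponent included. In the plane we give convex domains, such as an $11\times1$ rectangle, in which no positive solution has convex superlevel sets when $\lambda$ is close to the first eigenvalue and $p$ is large.
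\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the shape of the solutions of
\begin{equation}\label{main}
\left\{\begin{array}{ll} -\Delta u=\lambda u+u^p &\text{in } \Omega,\\
u>0 &\text{in } \Omega,\\
u=0 &\text{on } \partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded convex domain, $p>1$, and $\lambda$ lies below the first Dirichlet eigenvalue $\lambda_1(\Omega)$. For $p=\frac{n+2}{n-2}$ this is the problem of Brezis and Nirenberg \cite{BN}.

A function is called \emph{quasiconcave} if all its superlevel sets are convex. It is a classical question whether a positive solution of $-\Delta u=f(u)$ with zero boundary values inherits this property from a convex domain. The answer is affirmative for the torsion function, for the first eigenfunction and for $f(u)=u^q$ with $0<q<1$; see Makar-Limanov \cite{M}, Brascamp and Lieb \cite{BL}, Kennington \cite{Ke} and the book of Kawohl \cite{Ka}. Lions \cite[Remark 3]{L} suggested that it should be affirmative for general $f\ge0$. This was disproved by Hamel, Nadirashvili and Sire \cite{HNS} with a specially designed nonlinearity $f\ge1$, for which a second, quasiconcave solution also exists. Recently Zhang \cite{Z1} found counterexamples among minimal, strictly stable solutions. A survey is given in \cite{Z2}.

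These examples do not cover \eqref{main}, where $f(0)=0$ and every solution is unstable. The known results for \eqref{main} are in fact positive. For subcritical $p$, Lee and V\'azquez \cite{LV} (if $\lambda=0$) and Gallo, Mosconi and Squassina \cite{GMS} (if $\lambda<0$) constructed a solution such that $u^{(1-p)/2}$ is convex. For $n=2$ and $\lambda=0$ the least energy solution is unique by a theorem of Lin \cite{Lin}, and uniqueness among all solutions was proved recently in \cite{CLPZZ, BCDT}. To our knowledge, the question has remained open in the range $0<\lambda<\lambda_1(\Omega)$ of Brezis and Nirenberg, even for least energy solutions. We answer it in the negative.

\medskip
The first part of the paper deals with $n\ge3$. By a \emph{least energy solution} of \eqref{main} we mean a solution which minimizes
\[\frac{\int_\Omega(|\nabla u|^2-\lambda u^2)\,dx}{\left(\int_\Omega|u|^{p+1}dx\right)^{2/(p+1)}}\quad\text{over } H_0^1(\Omega)\setminus\{0\}.\]

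\begin{thm}\label{thm-high}
Let $n\ge3$ and $1<p\le\frac{n+2}{n-2}$. There exist a smooth, bounded, uniformly convex domain $\Omega\subset\R^n$ and a number $\lambda\in(0,\lambda_1(\Omega))$ such that \eqref{main} has a least energy solution, and no least energy solution is quasiconcave.
\end{thm}

\noindent We deduce this from a result on the nonlinear Schr\"odinger equation with a convex potential.

\begin{thm}\label{thm-trap}
For every $p>1$ there exist a rectangle $U\subset\R^2$ and a convex Lipschitz function $V\ge1$ on $\overline U$ such that no least energy solution of
\begin{equation}\label{trap}
-\Delta Q+VQ=Q^p,\quad Q>0\quad\text{in } U,\qquad Q=0\quad\text{on }\partial U
\end{equation}
is quasiconcave.
\end{thm}

In the second part we consider \eqref{main} in the plane. There the conclusion applies to all solutions, and the domains are explicit. We call a bounded convex domain $\Omega\subset\R^2$ \emph{doubly symmetric} if it is symmetric about both coordinate axes. Its \emph{aspect ratio} is the length of its intersection with the $x_1$-axis divided by that of its intersection with the $x_2$-axis.

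\begin{thm}\label{thm-plane}
There is an absolute constant $\ell_0$ with the following property. Let $\Omega\subset\R^2$ be a doubly symmetric convex domain of aspect ratio at least $\ell_0$, or a rectangle $(-\ell,\ell)\times(-1,1)$ with $\ell\ge11$. Then for each $\lambda<\lambda_1(\Omega)$ sufficiently close to $\lambda_1(\Omega)$ there is $p_0>1$ such that, for all $p\ge p_0$, no solution of \eqref{main} is quasiconcave.
\end{thm}

\noindent The theorem covers all sufficiently eccentric ellipses. Since \eqref{main} is solvable in the plane for every $p>1$, it shows that the existence theorems of \cite{LV, GMS} cannot be extended to $\lambda>0$.

\medskip
In all three proofs the solution is compared, away from its peak, with a Green's function. For Theorem \ref{thm-trap} we use a very weak potential to hold the peak at a large distance $d$ from one side of a much larger rectangle. The normal derivative along that side is then comparable to the Poisson kernel of $-\Delta+1$, that is, to $d\,z^{-3/2}e^{-z}$ for $z\ge d^2$, and this function is not log-concave. Along a Dirichlet boundary this defect is too small to bend the level sets. We therefore replace the side by a steep linear potential. Inside it the solution decays like the Airy function, whose logarithm is asymptotically straight, and there the defect does produce nonconvex level sets.

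Theorem \ref{thm-high} follows because a convex potential can be realized by the thickness of a thin convex domain. This step requires $\lambda>0$, since $\lambda$ has to cancel the first eigenvalue of the cross section. For Theorem \ref{thm-plane} we show that the normalized solutions converge to Green's function of $-\Delta-\lambda$, and we examine that function near its pole.

The reduction from a thin domain to an effective potential is a standard device; see Friedlander and Solomyak \cite{FS}. Elongated domains also underlie the examples of \cite{HNS, Z1}. The convergence of normalized solutions to Green's function goes back to Han \cite{H} and Rey \cite{R} for nearly critical problems, and to Ren and Wei \cite{RW} for large exponents in the plane.

Our results leave three cases undecided: small values of $\lambda/\lambda_1(\Omega)>0$, moderate exponents in the plane, and solutions of higher energy for $n\ge3$.

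\medskip
The paper is arranged as follows. Section \ref{sec-prelim} collects known facts. In Section \ref{sec-asymp} we estimate the normal derivative of a least energy solution along a flat side. Theorems \ref{thm-trap}, \ref{thm-high} and \ref{thm-plane} are proved in Sections \ref{sec-trap}, \ref{sec-high} and \ref{sec-plane}, respectively. Appendix \ref{sec-app} contains the boundary layer analysis used in Section \ref{sec-trap}.

\bigskip
\noindent\textbf{Notations.}

\medskip
\noindent - $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$.

\noindent - $B_r(a)$ is the open disc in $\R^2$ with center $a$ and radius $r$.

\noindent - $\|\cdot\|_q$ is the $L^q$ norm. Functions in $H_0^1$ are extended by zero.

\noindent - $C$ and $c$ are positive constants whose values may change, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Least energy solutions}\label{subsec-least}
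Let $D\subset\R^n$ be a bounded convex domain and let $W$ be a bounded Lipschitz function such that $-\Delta+W$ is coercive on $H^1_0(D)$. We put
\[S(D,W)=\inf_{u\in H_0^1(D)\setminus\{0\}}\frac{\int_D(|\nabla u|^2+Wu^2)\,dx}{\|u\|_{p+1}^2}.\]
The infimum is attained if $p$ is subcritical. If $p=\frac{n+2}{n-2}$ and $W=-\lambda$, it is attained as soon as it is smaller than the best Sobolev constant of $\R^n$ \cite[Lemma 1.2]{BN}. A nonnegative minimizer is positive. After multiplication by a constant it is a classical solution of $-\Delta u+Wu=u^p$, and then
\begin{equation}\label{normal}
\int_D(|\nabla u|^2+Wu^2)\,dx=\int_Du^{p+1}dx=S(D,W)^{\frac{p+1}{p-1}}.
\end{equation}
These are the least energy solutions. We also use that the corresponding infimum $S_\infty=S(\R^2,1)>0$ is attained by a function which decays exponentially together with its gradient; see \cite[Section 8.1]{C}.

\subsection{Quasiconcave functions}
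A quasiconcave function satisfies
\begin{equation}\label{mid}
u\left(\frac{x+y}2\right)\ge\min\{u(x),u(y)\}
\end{equation}
for all $x$ and $y$. Conversely, a continuous function satisfying \eqref{mid} is quasiconcave. A positive quasiconcave function on a convex domain remains quasiconcave when it is extended by zero.

\begin{lem}\label{lem-limit}
Let $u_j$ be quasiconcave functions on an open convex set which converge almost everywhere to $u$. If $u$ is continuous at $x$, $y$ and $\frac{x+y}2$, then \eqref{mid} holds at these points.
\end{lem}
\begin{proof}
By Fubini's theorem, for almost every pair $(x',y')$ the sequence converges at $x'$, $y'$ and $\frac{x'+y'}2$. Hence $u$ satisfies \eqref{mid} for almost every pair, and we let such pairs tend to $(x,y)$.
\end{proof}

\subsection{Green's functions}
For $\kappa>0$, Green's function of $-\Delta+\kappa^2$ in the half plane $\{x_1>0\}$ is
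\[\mathcal G_\kappa(x,y)=\frac1{2\pi}\big[K_0(\kappa|x-y|)-K_0(\kappa|x^*-y|)\big],\qquad x^*=(-x_1,x_2),\]
where $K_\nu$ denotes the modified Bessel function of the second kind. Its Poisson kernel is
\begin{equation}\label{poisson}
\mathcal P_\kappa(z,y):=\partial_{x_1}\mathcal G_\kappa((0,z),y)=\frac{\kappa y_1}{\pi\rho}K_1(\kappa\rho),\qquad\rho=|y-(0,z)|.
\end{equation}
We recall that $K_0'=-K_1$ and $K_1(t)\asymp(t^{-1}+t^{-1/2})e^{-t}$ for $t>0$.

If $\Omega\subset\R^2$ is a bounded convex domain and $0\le\lambda<\lambda_1(\Omega)$, we write $G_\lambda$ for the Dirichlet Green's function of $-\Delta-\lambda$ in $\Omega$. It satisfies
\begin{equation}\label{resolvent}
G_\lambda(\cdot,y)=G_0(\cdot,y)+\lambda(-\Delta-\lambda)^{-1}G_0(\cdot,y).
\end{equation}
The operator $(-\Delta-\lambda)^{-1}$ preserves positivity and maps $L^2(\Omega)$ to $L^\infty(\Omega)$. Hence
\begin{equation}\label{green-bound}
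0<G_0(x,y)\le G_\lambda(x,y)\le C(\Omega,\lambda)\big(1+\big|\log|x-y|\big|\big).
\end{equation}

\subsection{Moving planes}\label{subsec-moving}
Let $\Omega\subset\R^2$ be a doubly symmetric convex domain and let $u\in C^2(\Omega)\cap C(\overline\Omega)$ be a positive solution of $-\Delta u=f(u)$ vanishing on $\partial\Omega$, with $f$ locally Lipschitz. By the moving plane method in the form of Berestycki and Nirenberg \cite{BeN}, $u$ is even in each variable and nonincreasing in $|x_1|$ and in $|x_2|$. Moreover, for every $\sigma>0$,
\begin{equation}\label{reflect}
u(x^\sigma)\ge u(x)\quad\text{in }\Omega\cap\{x_1>\sigma\},\qquad\text{where } x^\sigma=(2\sigma-x_1,x_2).
\end{equation}
The same holds with the two variables interchanged.

\section{The asymptotic behavior along a flat side}\label{sec-asymp}
Fix $p>1$. For a large number $d$ we set
\begin{equation}\label{data}
L=d^3,\qquad a=(d,0),\qquad U_0=(0,L)\times(-L,L),\qquad V_0(x)=1+L^{-3}|x-a|^2.
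\end{equation}
Then
\begin{equation}\label{V-bound}
1\le V_0\le1+\frac2L\le\kappa^2\quad\text{in } U_0,\qquad\text{where }\kappa:=1+\frac1L.
\end{equation}
Throughout this section $Q$ is an arbitrary least energy solution of \eqref{trap} with $(U,V)=(U_0,V_0)$, and all constants depend only on $p$. The function $Q$ is of class $C^1$ up to the open side $\{0\}\times(-L,L)$, and we write
\[q(z)=\partial_{x_1}Q(0,z)\qquad\text{for } |z|<L.\]

\subsection{Uniform decay}
We first show that $Q$ stays concentrated near $a$.

\begin{lem}\label{lem-decay}
There are constants $\tau,R,c,C>0$ such that, for all large $d$,
\[Q(x)^p\le Ce^{-(1+\tau)|x-a|}\quad\text{in } U_0,\qquad\text{and}\qquad\int_{B_R(a)}Q^p\,dx\ge c.\]
\end{lem}
\begin{proof}
Center a minimizer for $S_\infty$ at $a$ and cut it off in the annulus $B_d(a)\setminus B_{d/2}(a)\subset U_0$. The cutoff changes the quotient by $O(e^{-cd})$. Therefore
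\[S_\infty\le S(U_0,V_0)\le S_\infty+CL^{-3}.\]
By \eqref{normal}, $\|Q\|_{H^1}\le C$ and $\|Q\|_{p+1}\ge c$. Since $\int(|\nabla Q|^2+Q^2)\ge S_\infty\|Q\|_{p+1}^2$, we also have
\[L^{-3}\int|x-a|^2Q^2\,dx\le\big(S(U_0,V_0)-S_\infty\big)\|Q\|_{p+1}^2\le CL^{-3}.\]

The extension of $Q$ by zero satisfies $-\Delta Q\le Q^p$ weakly in $\R^2$, and $Q^p$ is bounded in $L^2$ by the Sobolev inequality. The local estimate for subsolutions gives $Q\le C$. Thus $-\Delta Q\le CQ$, and the same estimate yields
\[Q(x)\le C\|Q\|_{L^2(B_1(x))}\le\frac{C}{|x-a|}\qquad\text{for } |x-a|\ge2.\]

Fix $\theta\in(1/p,1)$. Outside a disc $B_{R_0}(a)$ with $R_0$ independent of $d$ we have $Q^{p-1}\le1-\theta^2$, so that $-\Delta Q+\theta^2Q\le0$ there. As $e^{-\theta|x-a|}$ is a supersolution of this equation, we get $Q\le Ce^{-\theta|x-a|}$. This is the first assertion, with $\tau=p\theta-1$. The second follows from the first and $\|Q\|_{p+1}\ge c$.
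\end{proof}

\subsection{Estimates for the normal derivative}

\begin{prop}\label{prop-normal}
For all large $d$ we have
\[q(z)\asymp d\,z^{-3/2}e^{-z}\qquad\text{for } d^2\le z\le L/2.\]
\end{prop}
\begin{proof}
Since $V_0\ge1$, the maximum principle gives $Q\le\int_{U_0}\mathcal G_1(\cdot,y)Q^p(y)\,dy$ in $U_0$. Both sides vanish on $\{x_1=0\}$, and so
\[q(z)\le\int_{U_0}\mathcal P_1(z,y)Q^p(y)\,dy.\]
We have $\rho=|y-(0,z)|\ge z-|y-a|$. Hence \eqref{poisson} and Lemma \ref{lem-decay} imply
\[q(z)\le Ce^{-z}\int_{\{y_1>0\}}\frac{y_1}\rho\left(\rho^{-1}+\rho^{-1/2}\right)e^{-\tau|y-a|}\,dy.\]
Where $|y-a|\le z/2$ we use $\rho\ge z/2$ and $y_1\le d+|y-a|$. This part of the integral is at most $Cd\,z^{-3/2}$. On the remaining set we use $y_1\le\rho$, and that part is at most $Ce^{-\tau z/4}$. The upper bound follows.

For the lower bound, let
\[h(x)=\int_{B_R(a)}\mathcal G_\kappa(x,y)Q^p(y)\,dy\ge0.\]
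By \eqref{V-bound}, $(-\Delta+V_0)h\le(-\Delta+\kappa^2)h\le Q^p$ in $U_0$. We claim that
\begin{equation}\label{h-bound}
h(x)\le Cx_1e^{-3L/4}\qquad\text{on }\partial U_0.
\end{equation}
On the side $x_1=0$ we have $h=0$. On the side $x_1=L$ we have $|x-y|\ge L-d-R$ for $y\in B_R(a)$, which gives \eqref{h-bound} there. On the sides $|x_2|=L$, the segment from $x^*$ to $x$ has length $2x_1$ and distance at least $L-R$ from $y$, so \eqref{h-bound} follows from the mean value theorem.

Because $(-\Delta+V_0)x_1\ge0$, the maximum principle and \eqref{h-bound} give $Q\ge h-Cx_1e^{-3L/4}$ in $U_0$. Consequently
\[q(z)\ge\int_{B_R(a)}\mathcal P_\kappa(z,y)Q^p(y)\,dy-Ce^{-3L/4}.\]
If $y\in B_R(a)$ and $d^2\le z\le L/2$, then $y_1\ge d/2$ and
\[z-R\le\rho\le\sqrt{z^2+d^2}+R\le z+R+1.\]
In particular $\kappa\rho\le z+C$. By \eqref{poisson} and Lemma \ref{lem-decay}, the integral is at least $cd\,z^{-3/2}e^{-z}$. As $z\le L/2$, the term $Ce^{-3L/4}$ is absorbed when $d$ is large.
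\end{proof}

Now take
\[z_1=d^2,\qquad z_2=\frac{d^3}2,\qquad\bar z=\frac{z_1+z_2}2\ge\frac{d^3}4.\]
The exponential factors in Proposition \ref{prop-normal} cancel in the following quotient:
\[\frac{q(z_1)q(z_2)}{q(\bar z)^2}\ge c\left(\frac{\bar z^2}{z_1z_2}\right)^{3/2}\ge c\,d^{3/2}.\]
We fix $d$ from now on, so large that every least energy solution $Q$ satisfies
\begin{equation}\label{not-logconcave}
q(z_1)q(z_2)>q(\bar z)^2>0.
\end{equation}

\section{Construction of a convex potential}\label{sec-trap}
We keep the data \eqref{data}, and replace the side $\{x_1=0\}$ by a steep linear wall. For $k\ge1$, set
\[U=(-1,L)\times(-L,L),\qquad V_k(x)=V_0(x)+k^3(x_1)_-.\]
The function $V_k$ is convex and Lipschitz on $\overline U$, and $V_k\ge1$. The profile of the solutions inside the wall is
\begin{equation}\label{psi}
\psi(t)=\frac{\Ai(-t)}{|\Ai'(0)|}\quad\text{for } t\le0,\qquad\psi(t)=\psi(0)+t\quad\text{for } t\ge0,
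\end{equation}
where $\Ai$ is the Airy function. The function $\psi$ is positive, increasing and of class $C^2$, and it solves $\psi''=t_-\psi$. The classical asymptotic formula for $\Ai$ reads
\begin{equation}\label{airy}
\log\psi(t)=-\tfrac23|t|^{3/2}-\tfrac14\log|t|+\text{const}+o(1)\qquad\text{as } t\to-\infty.
\end{equation}

\begin{prop}\label{prop-layer}
Let $Q_k$ be least energy solutions of \eqref{trap} in $U$ with $V=V_k$, for a sequence $k\to\infty$. Then there are a subsequence and a least energy solution $Q$ for $(U_0,V_0)$ such that
\[k\,Q_k\left(\frac tk,z\right)\to\psi(t)\,\partial_{x_1}Q(0,z)\qquad\text{for all } t\le0\text{ and } |z|<L.\]
\end{prop}
\noindent The proof is a barrier argument and is given in Appendix \ref{sec-app}.

\begin{proof}[Proof of Theorem \ref{thm-trap}]
We show that $(U,V_k)$ has the required property for all large $k$. If not, there are quasiconcave least energy solutions $Q_k$ along a sequence $k\to\infty$. Inequality \eqref{mid} is preserved by affine changes of variables and by pointwise limits. Hence, by Proposition \ref{prop-layer}, the function $\psi(t)q(z)$ satisfies \eqref{mid} on $\{t\le0,\ |z|<L\}$, for a function $q$ which obeys \eqref{not-logconcave}.

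For $t_1$ sufficiently negative, define $t_2<0$ by
\[\psi(t_2)q(z_2)=\psi(t_1)q(z_1),\]
and let $\bar t=(t_1+t_2)/2$. Then \eqref{mid} gives
\begin{equation}\label{three}
\psi(\bar t)^2q(\bar z)^2\ge\psi(t_1)q(z_1)\,\psi(t_2)q(z_2).
\end{equation}
Let $t_1\to-\infty$. The difference $\log\psi(t_1)-\log\psi(t_2)$ is constant, so \eqref{airy} shows that $t_2\to-\infty$ and $t_1-t_2\to0$. The second derivative of $\frac23|t|^{3/2}+\frac14\log|t|$ tends to zero. Using \eqref{airy} once more, we obtain
\[\frac{\psi(\bar t)^2}{\psi(t_1)\psi(t_2)}\to1.\]
Thus \eqref{three} yields $q(\bar z)^2\ge q(z_1)q(z_2)$, which contradicts \eqref{not-logconcave}.
\end{proof}

\section{The problem in dimension three or higher}\label{sec-high}
Let $n\ge3$ and $1<p\le\frac{n+2}{n-2}$, and let $(U,V)$ be given by Theorem \ref{thm-trap} for this $p$. We write points of $\R^n$ as $(x,y)\in\R^2\times\R^{n-2}$.

\subsection{Thin convex domains}
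Let $B$ be the unit ball of $\R^{n-2}$, let $\mu<\mu'$ be its first two Dirichlet eigenvalues, and let $\varphi>0$ be the first eigenfunction with $\|\varphi\|_2=1$. For small $\ep>0$ we define
\[w_\ep(x)=1-\frac{\ep^2V(x)}{2\mu},\qquad D_\ep=\{(x,y):x\in U,\ |y|<\ep w_\ep(x)\},\qquad\lambda_\ep=\frac\mu{\ep^2}.\]
Since $w_\ep$ is positive and concave, $D_\ep$ is convex.

To $u\in H_0^1(D_\ep)$ we associate $v(x,y)=u(x,\ep y)$, which belongs to $H_0^1(U\times B)$ because $w_\ep<1$. Then
\begin{equation}\label{scaling}
\frac{\int(|\nabla u|^2-\lambda_\ep u^2)}{\|u\|_{p+1}^2}=\ep^{(n-2)\frac{p-1}{p+1}}\,\frac{E_\ep(v)}{\|v\|_{p+1}^2},
\end{equation}
where
\[E_\ep(v)=\int|\nabla_xv|^2+\frac1{\ep^2}\int\left(|\nabla_yv|^2-\mu v^2\right).\]
We decompose
\[v=Q_v(x)\varphi(y)+v^\perp,\qquad Q_v(x)=\int_Bv(x,y)\varphi(y)\,dy\in H_0^1(U).\]

\begin{lem}\label{lem-lower}
For every $u\in H_0^1(D_\ep)$ we have
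\begin{gather}
E_\ep(v)\ge\int\left(|\nabla_xv|^2+Vv^2\right)\ge\int_U\left(|\nabla Q_v|^2+VQ_v^2\right),\label{lower1}\\
\|v^\perp\|_{p+1}\le C\ep^{\frac{n-2}n}E_\ep(v)^{1/2}.\label{lower2}
\end{gather}
In particular, $\lambda_1(D_\ep)\ge\lambda_\ep+1$.
\end{lem}
\begin{proof}
For almost every $x$, the function $v(x,\cdot)$ belongs to $H_0^1$ of the ball of radius $w_\ep(x)$. The first eigenvalue of this ball is $\mu w_\ep^{-2}\ge\mu+\ep^2V$. This proves the first inequality in \eqref{lower1}, and the second follows from orthogonality. The bound on $\lambda_1(D_\ep)$ follows since $V\ge1$.

Next, we have
\[\int\left(|\nabla_yv|^2-\mu v^2\right)=\int\left(|\nabla_yv^\perp|^2-\mu(v^\perp)^2\right)\ge\left(1-\frac\mu{\mu'}\right)\int|\nabla_yv^\perp|^2.\]
Therefore $\|\nabla_xv^\perp\|_2+\ep^{-1}\|\nabla_yv^\perp\|_2\le CE_\ep(v)^{1/2}$. The Sobolev inequality in $\R^n$, applied to $v^\perp(x,y/\ep)$, gives
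\[\|v^\perp\|_{\frac{2n}{n-2}}\le C\ep^{\frac{n-2}n}\left(\|\nabla_xv^\perp\|_2+\ep^{-1}\|\nabla_yv^\perp\|_2\right).\]
Since $U\times B$ is bounded and $p+1\le\frac{2n}{n-2}$, we obtain \eqref{lower2}.
\end{proof}

\begin{lem}\label{lem-upper}
There are smooth uniformly convex domains $\Omega_\ep\subset D_\ep$ such that
\[\limsup_{\ep\to0}\ \ep^{-(n-2)\frac{p-1}{p+1}}S(\Omega_\ep,-\lambda_\ep)\le\frac{S(U,V)}{\|\varphi\|_{p+1}^2}.\]
\end{lem}
\begin{proof}
Given $Q\in C_c^\infty(U)$, take $v(x,y)=Q(x)\varphi(y/w_\ep(x))$. Since $w_\ep=1+O(\ep^2)$ in $W^{1,\infty}(U)$, we have
\[\int|\nabla_xv|^2\to\int_U|\nabla Q|^2\qquad\text{and}\qquad\|v\|_{p+1}\to\|Q\|_{p+1}\|\varphi\|_{p+1}.\]
Furthermore,
\[\frac1{\ep^2}\int\left(|\nabla_yv|^2-\mu v^2\right)=\int_U\frac\mu{\ep^2}\left(w_\ep^{-2}-1\right)w_\ep^{n-2}Q^2\,dx\to\int_UVQ^2\,dx.\]
By \eqref{scaling}, the asserted inequality holds with $D_\ep$ in place of $\Omega_\ep$.

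Now choose a function in $C_c^\infty(D_\ep)$ whose quotient is at most $(1+\ep)S(D_\ep,-\lambda_\ep)$. Every compact subset of an open convex set lies in a smooth uniformly convex subdomain. We take for $\Omega_\ep$ such a subdomain containing the support of this function.
\end{proof}

\subsection{Proof of Theorem \ref{thm-high}}
\begin{proof}[Proof of Theorem \ref{thm-high}]
By Lemma \ref{lem-lower} we have $0<\lambda_\ep<\lambda_1(D_\ep)\le\lambda_1(\Omega_\ep)$. By Lemma \ref{lem-upper}, $S(\Omega_\ep,-\lambda_\ep)\to0$. Hence, for small $\ep$, problem \eqref{main} with $(\Omega,\lambda)=(\Omega_\ep,\lambda_\ep)$ has a least energy solution, also when $p$ is critical (see Subsection \ref{subsec-least}).

Suppose that, along a sequence $\ep\to0$, some least energy solution $u_\ep$ is quasiconcave. Let $v_\ep$ be the positive multiple of $u_\ep(x,\ep y)$ with $\|v_\ep\|_{p+1}=1$, and put $Q_\ep=Q_{v_\ep}\ge0$. By \eqref{scaling} and Lemma \ref{lem-upper},
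\[E_\ep(v_\ep)\le S(U,V)\|\varphi\|_{p+1}^{-2}+o(1).\]
Thus \eqref{lower2} gives $v_\ep^\perp\to0$ in $L^{p+1}$, and therefore $\|Q_\ep\|_{p+1}\to\|\varphi\|_{p+1}^{-1}$. Together with \eqref{lower1}, this shows that $Q_\ep$ is a bounded minimizing sequence for $S(U,V)$.

As $U$ is two-dimensional, the embedding $H_0^1(U)\subset L^{p+1}(U)$ is compact. So a subsequence of $Q_\ep$ converges in $L^{p+1}(U)$ to a positive multiple $Q$ of a least energy solution of \eqref{trap}. Along a further subsequence, $v_\ep\to Q(x)\varphi(y)$ almost everywhere in $U\times B$.

The functions $v_\ep$ are quasiconcave and the limit is continuous. Applying Lemma \ref{lem-limit} to points with $y=0$, we find that $Q$ satisfies \eqref{mid} in $U$. Hence $Q$ is quasiconcave, contrary to the choice of $(U,V)$. The theorem therefore holds with $(\Omega,\lambda)=(\Omega_\ep,\lambda_\ep)$ for every sufficiently small $\ep$.
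\end{proof}

\section{The planar problem}\label{sec-plane}
In this section $\Omega\subset\R^2$ is a doubly symmetric convex domain, and $\lambda_1=\lambda_1(\Omega)$.

\subsection{Convergence to Green's function}
The following result holds for arbitrary solutions, with no assumption on their energy.

\begin{prop}\label{prop-green}
Fix $\lambda\in(0,\lambda_1)$. For each $p>1$ let $u_p$ be any solution of \eqref{main}, and put $m_p=\int_\Omega u_p^p\,dx$. Then
\[u_p/m_p\to G_\lambda(\cdot,0)\quad\text{in } L^2(\Omega)\qquad\text{as } p\to\infty.\]
\end{prop}
\begin{proof}
Let $v_p=u_p/m_p$ and $f_p=u_p^p/m_p$. Then $f_p$ is a probability density and
\begin{equation}\label{rep}
v_p(x)=\int_\Omega G_\lambda(x,y)f_p(y)\,dy.
\end{equation}
In this proof the constants do not depend on $p$. By Subsection \ref{subsec-moving} we have $f_p(x)\le f_p(x/2)$, so that
\begin{equation}\label{half}
\int_Af_p\,dx\le4\int_{A/2}f_p\,dx\qquad\text{for every measurable } A\subset\Omega.
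\end{equation}
In particular, $f_p$ has mass at least $1/4$ in $\Omega/2$. By \eqref{rep} and \eqref{green-bound}, $v_p\ge c$ on each compact subset of $\Omega$.

Let $(\ell_1,0)\in\partial\Omega$ with $\ell_1>0$. Fix $\sigma\in(0,\ell_1)$ and put $\Sigma=\Omega\cap\{x_1>\sigma\}$. The logarithm is integrable on segments. Hence monotonicity, \eqref{rep} and \eqref{green-bound} give
\begin{equation}\label{v-upper}
v_p(x)\le\frac1\sigma\int_0^\sigma v_p(t,x_2)\,dt\le C\qquad\text{for } x\in\Sigma.
\end{equation}

By \eqref{reflect}, the function $h_p(x)=v_p(x^\sigma)-v_p(x)$ is nonnegative in $\Sigma$. It is also superharmonic there, because $\lambda u+u^p$ is increasing in $u$. The reflection of $(\ell_1,0)$ is an interior point of $\Omega$. So there is a fixed arc of $\partial\Omega$ around $(\ell_1,0)$ on which $h_p(x)=v_p(x^\sigma)\ge c$. Comparing $h_p$ with a fixed positive harmonic function whose boundary values are supported in this arc, we get $h_p\ge c$ on each compact set $\mathcal K\subset\Sigma$.

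In view of \eqref{v-upper}, there is $\delta>0$ independent of $p$ such that $u_p(x^\sigma)\ge(1+\delta)u_p(x)$ on $\mathcal K$. Thus
\[\int_{\mathcal K}f_p\,dx\le(1+\delta)^{-p}\int_{\mathcal K}f_p(x^\sigma)\,dx\le(1+\delta)^{-p}\to0.\]
Varying $\sigma$ and arguing in the same way in the other three coordinate directions, we see that $f_p\to0$ in $L^1_{\rm loc}(\Omega\setminus\{0\})$. By \eqref{half}, it follows that $\int_{\Omega\setminus t\Omega}f_p\,dx\to0$ for every $t\in(0,1)$.

Finally, the map $y\mapsto G_\lambda(\cdot,y)\in L^2(\Omega)$ is bounded on $\Omega$ and continuous at $y=0$. The assertion now follows from \eqref{rep}.
\end{proof}

\subsection{Level sets of Green's function}
Let $\phi>0$ be the first eigenfunction of $\Omega$ with $\|\phi\|_2=1$. It is even in each variable and attains its maximum at the origin. Therefore
\begin{equation}\label{taylor}
\phi(x)=\phi(0)\left(1-\tfrac12\left(a_1x_1^2+a_2x_2^2\right)+O(|x|^4)\right)
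\end{equation}
with $a_1,a_2\ge0$.

\begin{lem}\label{lem-green}
Assume that $a_2>120\,a_1$. Then, for every $\lambda<\lambda_1$ sufficiently close to $\lambda_1$, the function $G_\lambda(\cdot,0)$ violates \eqref{mid} at some points $x$, $y$ and $\frac{x+y}2$ of $\Omega\setminus\{0\}$.
\end{lem}
\begin{proof}
Write $G_0(\cdot,0)=\lambda_1^{-1}\phi(0)\phi+g$, where $g$ is orthogonal to $\phi$. By \eqref{resolvent},
\[G_\lambda(\cdot,0)=G_0(\cdot,0)+\frac1{2\pi s^2}\,\frac\phi{\phi(0)}+\lambda(-\Delta-\lambda)^{-1}g,\qquad s^2:=\frac{\lambda_1(\lambda_1-\lambda)}{2\pi\lambda\phi(0)^2}.\]
As $\lambda\uparrow\lambda_1$ we have $s\to0$, while the last term stays bounded in $H^2_{\rm loc}(\Omega)$ and is thus equicontinuous near the origin. Moreover, $G_0(x,0)+\frac1{2\pi}\log|x|$ is harmonic. Using \eqref{taylor}, we find constants $C_\lambda$ such that for every $X\ne0$
\begin{equation}\label{blow}
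4\pi\big(C_\lambda-G_\lambda(sX,0)\big)\to F(X):=a_1X_1^2+a_2X_2^2+\log|X|^2.
\end{equation}

Put $\varrho=30/a_2$, and consider the point $X$ with $X_1,X_2>0$ and
\[X_1^2=\tfrac56\varrho,\qquad X_2^2=\tfrac16\varrho.\]
Let $A_i=1+a_i\varrho$, so that $1\le A_1<\frac54$ and $A_2=31$. At this point
\[\nabla F=\frac2\varrho(A_1X_1,A_2X_2),\qquad D^2F=\frac2\varrho\left(\operatorname{diag}(A_1,A_2)-\frac2\varrho X\otimes X\right).\]
The vector $e=(A_2X_2,-A_1X_1)$ is orthogonal to $\nabla F(X)$, and
\[\tfrac12D^2F(X)[e,e]=A_1A_2\,\frac{5A_1+A_2}6-\frac5{18}(A_2-A_1)^2.\]
The right-hand side increases with $A_1\in[1,\frac54]$. At $A_1=\frac54$ the first term is less than $241$ and the second is greater than $245$. So $D^2F(X)[e,e]<0$, and $F(X\pm te)<F(X)$ for a small $t>0$.

By \eqref{blow}, we conclude that $G_\lambda(sX,0)<G_\lambda(s(X\pm te),0)$ for both signs when $\lambda$ is close to $\lambda_1$.
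\end{proof}

\begin{lem}\label{lem-long}
There is an absolute constant $\ell_0$ such that $a_2>120\,a_1$ whenever the aspect ratio of $\Omega$ is at least $\ell_0$.
\end{lem}
\begin{proof}
The inequality is invariant under dilations. So consider doubly symmetric convex domains $\Omega_j$ with $(0,\pm1)\in\partial\Omega_j$ and aspect ratios $\ell_j\to\infty$. Each $\Omega_j$ lies in the strip $\{|x_2|<1\}$ and contains the open rhombus with vertices $(\pm\ell_j,0)$ and $(0,\pm1)$. Hence $\lambda_1(\Omega_j)\to\pi^2/4$.

Normalize the first eigenfunctions by $\phi_j(0)=\max\phi_j=1$. The maximum principle gives
\[\phi_j\le\tfrac12\lambda_1(\Omega_j)\left(1-x_2^2\right).\]
Therefore every subsequence has a further subsequence which converges in $C^2_{\rm loc}$ of the strip to a bounded solution of $-\Delta\phi_\infty=\frac{\pi^2}4\phi_\infty$ with zero boundary values and $\phi_\infty(0)=1$.

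The Fourier sine coefficients $c_m(x_1)$ of $\phi_\infty(x_1,\cdot)$ are bounded and satisfy $c_m''=\frac{\pi^2}4(m^2-1)c_m$. Thus $c_1$ is constant and $c_m=0$ for $m\ge2$, which means that $\phi_\infty=\cos(\pi x_2/2)$. It follows that $a_1\to0$ and $a_2\to\pi^2/4$, and the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm-plane}}
\begin{proof}[Proof of Theorem \ref{thm-plane}]
For the rectangle $(-\ell,\ell)\times(-1,1)$, the function $\phi$ is a multiple of $\cos\frac{\pi x_1}{2\ell}\cos\frac{\pi x_2}2$, so $a_2/a_1=\ell^2\ge121$. Together with Lemma \ref{lem-long}, this shows that $a_2>120\,a_1$ for all the domains in the theorem.

Fix $\lambda$ as in Lemma \ref{lem-green}, and suppose that \eqref{main} has quasiconcave solutions $u_p$ along a sequence $p\to\infty$. By Proposition \ref{prop-green}, a subsequence of $u_p/m_p$ converges almost everywhere to $G_\lambda(\cdot,0)$. This function is continuous in $\Omega\setminus\{0\}$, so Lemma \ref{lem-limit} contradicts Lemma \ref{lem-green}.
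\end{proof}

\appendix
\section{Proof of Proposition \ref{prop-layer}}\label{sec-app}
Here $d$ and $L$ are fixed, and the constants do not depend on $k$.

\subsection{The limit function}
Since $H_0^1(U_0)\subset H_0^1(U)$ and $V_k=V_0$ in $U_0$, we have
\[0<S(U,1)\le S(U,V_k)\le S(U_0,V_0).\]
By \eqref{normal}, the functions $Q_k$ are bounded in $H_0^1(U)$, and
\[\|Q_k\|_{p+1}\ge c,\qquad k^3\int_U(x_1)_-Q_k^2\,dx\le C.\]
Along a subsequence, $Q_k\to Q\ne0$ weakly in $H_0^1(U)$ and strongly in $L^{p+1}(U)$. The limit vanishes for $x_1<0$, so it belongs to $H_0^1(U_0)$. By lower semicontinuity, $Q$ minimizes the quotient for $S(U_0,V_0)$, and $S(U,V_k)\to S(U_0,V_0)$. The normalization \eqref{normal} passes to the limit. Hence $Q$ is a least energy solution for $(U_0,V_0)$.

As in the proof of Lemma \ref{lem-decay}, the inequality $-\Delta Q_k\le Q_k^p$ gives $Q_k\le C$. Setting
\[\mathcal L_k=-\Delta+k^3(x_1)_-,\]
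we therefore have $|\mathcal L_kQ_k|=|Q_k^p-V_0Q_k|\le C_0$ for some constant $C_0$.

\subsection{Barriers}
With $\psi$ given by \eqref{psi}, define
\[\psi_k(x)=\frac1k\psi(kx_1),\qquad\chi_k(x)=\frac1{k^2}-\frac12\left(x_1+\frac1k\right)_+^2.\]
Then
\begin{equation}\label{psi-k}
\mathcal L_k\psi_k=0,\qquad(x_1)_+\le\psi_k\le(x_1)_++\frac{\psi(0)}k.
\end{equation}
The function $\chi_k$ is of class $C^{1,1}$ and satisfies
\begin{equation}\label{chi-k}
\mathcal L_k\chi_k\ge1\quad\text{a.e.},\qquad-(x_1)_+^2\le\chi_k\le\frac1{k^2}.
\end{equation}
Indeed, for $x_1>-1/k$ we have $-\Delta\chi_k=1$, and $\chi_k>0$ on $\{x_1\le0\}$. For $x_1<-1/k$ we have $\mathcal L_k\chi_k=k|x_1|\ge1$. From \eqref{psi-k} and \eqref{chi-k} it follows that, for every $r>0$,
\begin{equation}\label{nonneg}
\chi_k+r\psi_k\ge0\qquad\text{on }\{x_1\le r\}.
\end{equation}

Taking $r=L$ and applying the maximum principle in $U$, we obtain
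\[0\le Q_k\le C_0(\chi_k+L\psi_k)\le C\left((x_1)_++\frac1k\right).\]
Interior estimates show that $Q_k\to Q$ locally uniformly in $U_0$. Combined with the last bound, this gives $Q_k\to Q$ locally uniformly in $U$.

\subsection{The boundary layer}
Fix $|z|<L$ and $\eta>0$. Put $x^0=(0,z)$ and $q=\partial_{x_1}Q(0,z)$. The function $Q$ is $C^1$ up to the side $\{x_1=0\}$ near $x^0$ and vanishes for $x_1\le0$. So we can choose $r\in(0,\eta)$ with $\overline{B_r(x^0)}\subset U$ and
\[|Q-q\,(x_1)_+|\le\tfrac12\eta r\qquad\text{on }\partial B_r(x^0).\]
For large $k$, the function $h_k=Q_k-q\psi_k$ then satisfies
\[|\mathcal L_kh_k|\le C_0\quad\text{in } B_r(x^0),\qquad|h_k|\le\eta r\quad\text{on }\partial B_r(x^0).\]
We compare it with
\[b_k(x)=\frac\eta r|x-x^0|^2+\left(C_0+\frac{4\eta}r\right)(\chi_k+r\psi_k).\]
By \eqref{psi-k} and \eqref{chi-k} we have $\mathcal L_kb_k\ge C_0$, and by \eqref{nonneg} we have $b_k\ge\eta r$ on $\partial B_r(x^0)$. Hence $|h_k|\le b_k$ in $B_r(x^0)$.

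Now fix $t\le0$. For large $k$ the point $(t/k,z)$ lies in $B_r(x^0)$, and we obtain
\[\left|k\,Q_k\left(\frac tk,z\right)-q\psi(t)\right|\le\frac{\eta t^2}{rk}+\left(C_0+\frac{4\eta}r\right)\left(\frac1k+r\psi(t)\right).\]
As $k\to\infty$, the right-hand side tends to $(C_0r+4\eta)\psi(t)\le(C_0+4)\eta\,\psi(t)$. Since $\eta>0$ is arbitrary, Proposition \ref{prop-layer} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, preprint, arXiv:2612.01713.

\bibitem{BeN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

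\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, preprint, arXiv:2611.39692.

\bibitem{FS} L. Friedlander and M. Solomyak, \emph{On the spectrum of the Dirichlet Laplacian in a narrow strip}, Israel J. Math. \textbf{170} (2009), 337--354.

\bibitem{GMS} M. Gallo, S. Mosconi and M. Squassina, \emph{Power law convergence and concavity for the logarithmic Schr\"odinger equation}, arXiv:2411.01614.

\bibitem{HNS} F. Hamel, N. Nadirashvili and Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. \textbf{138} (2016), 499--527.

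\bibitem{H} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{8} (1991), 159--174.

\bibitem{Ka} B. Kawohl, \emph{Rearrangements and convexity of level sets in PDE}, Lecture Notes in Mathematics 1150, Springer, 1985.

\bibitem{Ke} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{LV} K.-A. Lee and J. L. V\'azquez, \emph{Parabolic approach to nonlinear elliptic eigenvalue problems}, Adv. Math. \textbf{219} (2008), 2006--2028.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. \textbf{84} (1994), 13--19.

\bibitem{L} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. \textbf{12} (1981), 267--272.

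\bibitem{M} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes \textbf{9} (1971), 52--53.

\bibitem{RW} X. Ren and J. Wei, \emph{On a two-dimensional elliptic problem with large exponent in nonlinearity}, Trans. Amer. Math. Soc. \textbf{343} (1994), 749--763.

\bibitem{R} O. Rey, \emph{The role of the Green's function in a non-linear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.

\bibitem{Z1} Y. R.-Y. Zhang, \emph{Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets}, preprint, arXiv:2607.06031.

\bibitem{Z2} Y. R.-Y. Zhang, \emph{A short survey on the convexity of level sets for divergence-form elliptic equations}, preprint, arXiv:2610.39391.

\end{thebibliography}

\end{document}
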